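# An order-one effect of the Dirac phase on the electron neutrino degeneracy at MeV temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the Dirac phase $\delta$ affects the electron neutrino degeneracy parameter $\xi_{\nu_e}$ at the onset of Big-Bang nucleosynthesis, including the tau-loop correction to neutrino self-refraction. For normal mass ordering and initial values $\xi_{\nu_e}=\xi_{\nu_\mu}\neq\xi_{\nu_\tau}$, we solve the non-linear synchronized evolution in closed form in the adiabatic, collisionless limit. The asymmetry transferred to $\nu_e$ results from two interfering amplitudes. They cancel exactly near $1.3$ MeV for $\delta=0$ and add for $\delta=180^\circ$. Near 1 MeV the two cases differ by $0.14$ times the initial flavour difference. For the benchmark of Gava and Volpe this gives $\Delta\xi_{\nu_e}\simeq0.07$, against their $6\times10^{-3}$. With collisions, we prove that the linear response of $\xi_{\nu_e}$ at 1 MeV to an initial tau excess is at most $0.101$ for $\delta=0$ and at least $0.205$ for $\delta=180^\circ$.

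## 1. Introduction

The lepton asymmetry of the Universe is far less well known than its baryon asymmetry. At MeV temperatures it resides in the neutrinos and is described by the degeneracy parameters $\xi_{\nu_\alpha}=\mu_{\nu_\alpha}/T$. Big-Bang nucleosynthesis (BBN) mainly probes $\xi_{\nu_e}$, which shifts the neutron-to-proton ratio while that ratio leaves equilibrium, around $T=1$ MeV. Oscillations redistribute the asymmetries before and during this period [1]. The outcome may therefore depend on the phase $\delta$ of the mixing matrix

$$
U=T_{23}\begin{pmatrix}c_{13}&0&s_{13}e^{-i\delta}\\0&1&0\\-s_{13}e^{i\delta}&0&c_{13}\end{pmatrix}T_{12},\tag{1}
$$

where $T_{ij}$ are the usual rotations, $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$.

Gava and Volpe [2] first studied this question. They showed that $\xi_{\nu_e}$ is independent of $\delta$ if neither the initial state nor the medium distinguishes $\nu_\mu$ from $\nu_\tau$. For initial values $(\xi_{\nu_e},\xi_{\nu_\mu},\xi_{\nu_\tau})=(0,0,0.5)$, with collisions treated by damping, they found numerically a shift of $6\times10^{-3}$ between $\delta=0$ and $180^\circ$. Using the full collision term, Froustey and Pitrou [3] concluded that the phase cannot substantially affect the electron flavour. The calculations of Ref. [4] agree.

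Two recent developments reopen the question. First, the residual muon asymmetry delays flavour conversion to about 5 MeV [5, 6]. With this term, Ref. [5] reports changes of at most 9% in $\xi_{\nu_e}$ for the values of $\delta$ and $\theta_{23}$ it tests. Ref. [6] finds that $\delta$ moves the final asymmetries by amounts ranging from $10^{-3}$ to just below $10^{-2}$ in its normalization, and leaves a dedicated study open.

Second, Ovchynnikov [7] showed that the tau-loop correction to neutrino refraction [8] dominates flavour-dependent refraction at a few MeV. That study is numerical, treats vanishing total lepton number, and takes $\delta=0$ by default.

In this paper we show that the tau loop makes the transfer of asymmetry to $\nu_e$ depend on $\delta$ at order one, at the temperatures where neutrons freeze out. To our knowledge this is the first closed formula for the phase dependence of $\xi_{\nu_e}$, and the first lower bound on it. That a $\nu_\mu$–$\nu_\tau$ potential can expose $\delta$ is known from supernova studies [9]. Interference between solar and $\theta_{13}$ amplitudes is familiar from long-baseline experiments [10]. What is new here is the solution of the non-linear cosmological problem, its exact zero, and the bounds with collisions.

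Section 2 gives the evolution equation and its approximations. Section 3 contains the analytical results and Section 4 evaluates them. Section 5 concludes.

## 2. The neutrino evolution equations

We consider a homogeneous and isotropic gas. At fixed comoving momentum the density matrices obey [11]

$$
i\dot\rho_p=[\Omega_p+\sqrt2G_FA+V,\rho_p]+iC_p,\qquad A=\int\!\frac{d^3p}{(2\pi)^3}(\rho_p-\bar\rho_p).\tag{2}
$$

The same equation holds for $\bar\rho_p$ with $\Omega_p\to-\Omega_p$. We take normal ordering and write

$$
\Omega_p=\frac{\Delta m^2_{31}}{2p}M,\qquad M=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^\dagger,\qquad (m_1,m_2,m_3)=(0,\alpha,1),
$$

with $\alpha=\Delta m^2_{21}/\Delta m^2_{31}$. Let $P_e$ and $P_\tau$ be the projectors on $\nu_e$ and $\nu_\tau$. The tau-loop potential of Ref. [8], in the form given in Eq. (6) of Ref. [7], is

$$
V=-\frac{G_F^2m_\tau^2}{\pi^2}\Big(\{P_\tau,A\}+(\mathrm{tr}A-A_{\tau\tau})P_\tau\Big).\tag{3}
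$$

The tree-level term $\sqrt2G_FA$ cancels in the equation for $A$. Its role is to synchronize all momentum modes [1, 3]. We use the standard description of this regime,

$$
\rho_p=f(p/T-X),\qquad \bar\rho_p=f(p/T+X),
$$

where $f$ is the Fermi–Dirac function and $X$ is a Hermitian matrix of degeneracy parameters. The two moments we need are

$$
A=\frac{T^3}{6}\Big(X+\frac{X^3}{\pi^2}\Big),\qquad \int\!\frac{d^3p}{(2\pi)^3}\frac{\rho_p+\bar\rho_p}{2p}=\frac{T^2}{24}+\frac{T^2}{8\pi^2}X^2 .
$$

We drop the cubic term, so that $\xi_{\nu_e}=X_{ee}$. Collisions conserve the net number of each flavour and damp $A_{e\mu}$ and $A_{e\tau}$ at the rate $D\simeq1.3\,G_F^2T^5$ [4, 7]. Integrating the difference of the neutrino and antineutrino equations gives

$$
i\dot X=\omega\Big([M-kP_\tau,X^2]-k(\mathrm{tr}X-X_{\tau\tau})[P_\tau,X]\Big)-iD\,[P_e,[P_e,X]],\tag{4}
$$

where

$$
\omega=\frac{3\Delta m^2_{31}}{4\pi^2T},\qquad k=\Big(\frac{T}{T_\tau}\Big)^4,\qquad T_\tau=\Big(\frac{9\Delta m^2_{31}}{2G_F^2m_\tau^2}\Big)^{1/4}.
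$$

These coefficients agree with Eqs. (3), (4) and (7) of Ref. [7]. All theorems below are statements about Eq. (4).

At an initial temperature $T_i\simeq20$ MeV we take $\xi_{\nu_e}=\xi_{\nu_\mu}=\xi$, and we define

$$
\eta=\xi_{\nu_\tau}-\xi,\qquad \sigma=\xi_{\nu_\tau}+\xi,\qquad \beta=\eta/\sigma .\tag{5}
$$

The benchmark of Ref. [2] has $\beta=1$. Nearly equal asymmetries have $\beta\to0$.

For $0\le\beta\le1$, the terms left out of Eq. (4) have the following approximate sizes.

- The thermal $e^\pm$ potential adds $-(T/5\ \mathrm{MeV})^6P_e$ to $M$. It is smaller than the loop term by a factor $(T/25\ \mathrm{MeV})^2$.
- The muon asymmetry potential [5, 6] is proportional to $X_{\mu\mu}-X_{ee}$, which vanishes initially. Above 5 MeV the loop pins $\nu_\tau$, and this difference stays below about $10^{-3}|\eta|$. Below 5 MeV its coefficient is at most a few per cent of the loop coefficient and falls exponentially.
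- The muon loop and the electron excess that balances the protons have relative sizes $(m_\mu/m_\tau)^2$ and $10^{-3}/|\sigma|$.
- Corrections to synchronization are of order $10^{-4}(\mathrm{MeV}/T)^4/|\eta\sigma|$, up to a numerical factor. We assume they are small.

By the *adiabatic limit* we mean $\omega\to\omega/\epsilon$ with $\epsilon\to0$, on a fixed temperature interval and at fixed $D$ and Hubble rate $H$. At 1 MeV, both $H$ and $D$ are smaller than the slowest oscillation frequency by a factor of about $10^{-4}/|\sigma|$.

## 3. Dependence of $\xi_{\nu_e}$ on the phase: Analytical results

Set $t_i=|U_{\tau i}|^2$. All three are positive for the measured angles. For $x>0$ define

$$
g(x)=\sum_i\frac{t_i}{m_i+x},\qquad N(x)=\sum_i\frac{t_i}{(m_i+x)^2},\qquad a(x)=\frac1{g},\qquad q(x)=\frac{g^2}{N},\tag{6}
$$

and the unit vector

$$
\psi_x=N^{-1/2}(M+x)^{-1}|\nu_\tau\rangle .
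$$

Its tau content is $q$, and it satisfies $(M-aP_\tau)\psi_x=-x\psi_x$. The matrix $M-aP_\tau$ is non-negative on the plane orthogonal to $\nu_\tau$, so it has at most one negative eigenvalue. Hence $\psi_x$ is its ground state, and the gap above it is at least $x$.

To find the electron content of $\psi_x$, put $\sum_iU_{ei}U^*_{\tau i}/(m_i+x)$ over a common denominator. Unitarity removes the $x^2$ term of the numerator, leaving

$$
\langle\nu_e|(M+x)^{-1}|\nu_\tau\rangle=\frac{\alpha U_{e1}U_{\tau1}^*-xM_{e\tau}}{x(x+\alpha)(x+1)} .
$$

From Eq. (1),

$$
U_{e1}U^*_{\tau1}=c_{12}c_{13}\big(s_{12}s_{23}-c_{12}c_{23}s_{13}e^{-i\delta}\big),
$$

$$
M_{e\tau}=c_{13}\big[s_{13}c_{23}(1-\alpha s_{12}^2)e^{-i\delta}-\alpha s_{12}c_{12}s_{23}\big].
$$

The electron content is therefore

$$
w(x,\delta)=\frac{c_{13}^2\,(u^2+v^2-2uv\cos\delta)}{x^2(x+\alpha)^2(x+1)^2\,N(x)},\tag{7}
$$

with the solar and $\theta_{13}$ amplitudes

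$$
u=\alpha s_{12}c_{12}s_{23}(1+x),\qquad v=s_{13}c_{23}\big[\alpha c_{12}^2+(1-\alpha s_{12}^2)x\big].
$$

We also need the ratio of the electron and tau components of $\psi_x$,

$$
R(x)=\frac{c_{13}(u-ve^{-i\delta})}{Q(x)},\qquad Q=x^2+Bx+\alpha t_1,\qquad B=1+\alpha-M_{\tau\tau}.\tag{8}
$$

It satisfies $w=q|R|^2$.

The theorems start from the state $X=\xi+\eta|\psi_x\rangle\langle\psi_x|$ at $T_i$. At 20 MeV this $\psi_x$ differs from $\nu_\tau$ by an angle below $10^{-4}$ for $0\le\beta\le1$.

### 3.1 Non-linear evolution without collisions

**Theorem 1.** *Let $D=0$, $\sigma\ne0$ and $0\le\beta<2$. At every temperature the equation*

$$
\frac{a(x)}{2-\beta q(x)}=\Big(\frac{T}{T_\tau}\Big)^4\tag{9}
$$

*has exactly one solution $x>0$. In the adiabatic limit,*

$$
\xi_{\nu_e}(T)=\xi+\eta\,w(x,\delta).\tag{10}
$$

*Proof.* For $D=0$ the right-hand side of Eq. (4) is a commutator with $X$, so the spectrum of $X$ is conserved. Thus $X=\xi+\eta P$ with $P=|\psi\rangle\langle\psi|$. Write $q_\psi=|\psi_\tau|^2$. Then

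$$
X^2=\xi^2+\eta\sigma P,\qquad \mathrm{tr}X-X_{\tau\tau}=\sigma-\eta q_\psi ,
$$

and Eq. (4) becomes

$$
i\dot P=\omega\sigma\,[\,M-k(2-\beta q_\psi)P_\tau,\;P\,].\tag{11}
$$

This is $\omega\sigma$ times the Hamiltonian flow, on the space of rays $\psi$, of

$$
\mathcal E(\psi)=\langle\psi|M|\psi\rangle-k\big(2q_\psi-\tfrac12\beta q_\psi^2\big).
$$

Since $g'=-N$, we have $dx/da=q>0$, and $a$ increases from $0$ to $\infty$ with $x$. The ground-state energy $-x$ is a minimum of affine functions of $a$, so it is concave in $a$. Hence $q$ is non-decreasing. The left-hand side of Eq. (9) therefore increases from $0$ to $\infty$ with positive derivative. This gives a unique solution, smooth in $T$.

For this solution $a=k(2-\beta q)$. Expanding $q_\psi^2$ around $q$ gives

$$
\begin{aligned}
F\equiv\mathcal E(\psi)-\mathcal E(\psi_x)&=\langle\psi|M-aP_\tau+x|\psi\rangle+\tfrac12k\beta(q_\psi-q)^2\\
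&\ge x\big(1-|\langle\psi_x|\psi\rangle|^2\big).
\end{aligned}\tag{12}
$$

So $\psi_x$ is the unique minimum of $\mathcal E$, and it is non-degenerate.

It remains to show that $\psi$ follows this minimum. We use a standard integration by parts; see Ref. [12] for general non-linear adiabatic theorems. Choose canonical coordinates $z$ centred on $\psi_x(t)$. Then

$$
\dot z=\epsilon^{-1}\omega\sigma J\nabla F+b(z,t),
$$

where $J$ is the symplectic matrix and the smooth field $b$ comes from the motion of the frame. The Hamiltonian term does not change $F$. Moreover $\partial_tF=O(|z|^2)$ and $\nabla F=O(|z|)$, so

$$
\dot F=b(0,t)\cdot\nabla F+O(|z|^2).
$$

Substituting $\nabla F=\epsilon(\omega\sigma J)^{-1}(\dot z-b)$ gives, for a smooth vector $n(t)$,

$$
\frac{d}{dt}\big(F-\epsilon\,n\cdot z\big)=O(|z|^2+\epsilon).
$$

By Eq. (12), $|z|^2=O(F)$. Gronwall's inequality then gives $F=O(\epsilon)$ on the whole interval, and in particular $z$ stays in the coordinate patch. Thus $\psi\to\psi_x$, and $X_{ee}$ tends to Eq. (10). ∎

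The $t_i$ depend on the phase only through $\cos\delta$, so Eq. (10) has no part odd in $\delta$. Since $u$ and $v$ are positive, Eq. (7) also gives the following.

**Corollary.** *In the setting of Theorem 1, the transferred asymmetry $\xi_{\nu_e}-\xi$ vanishes, for $\eta\neq0$, if and only if $\delta=0$ and $x$ equals*

$$
x_0=\frac{\alpha c_{12}(s_{12}s_{23}-c_{12}c_{23}s_{13})}{s_{13}c_{23}(1-\alpha s_{12}^2)-\alpha s_{12}c_{12}s_{23}} .\tag{13}
$$

For the measured parameters $x_0>0$, so the zero is reached at exactly one temperature. A potential acting on $\nu_e$ alone cannot remove it. Indeed, the numerator of $R$ is the cofactor $M_{e\mu}M_{\mu\tau}-M_{e\tau}(M_{\mu\mu}+x)$, which does not contain $M_{ee}$.

The cubic term dropped in Section 2 can be restored in Theorem 1. One evaluates $\eta$, $\sigma$, $\beta$ and Eq. (10) with $\tilde\xi=\xi+\xi^3/\pi^2$, and multiplies $k$ by $(\tilde\xi_{\nu_\tau}^2-\tilde\xi^2)/(\xi_{\nu_\tau}^2-\xi^2)$. For $(0,0,0.5)$ this shifts the temperatures by about 1%.

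### 3.2 Collisions

Write $X=\xi+\eta Y$, so that $Y$ is initially a projector of rank one. The next statement holds for every $\beta$ and needs no adiabatic approximation.

**Lemma.** *Let $w_1(t)$ be the electron content of the eigenvector of $Y$ with the largest eigenvalue, and let $\Lambda=\int2Dw_1\,dt$. As long as $\Lambda<1/2$,*

$$
(1-\Lambda)\,w_1\le Y_{ee}\le w_1+\Lambda .\tag{14}
$$

*Proof.* Eq. (4) has the form $\dot Y=-i[G,Y]-D[P_e,[P_e,Y]]$ with $G$ Hermitian. This is a Lindblad equation, so $Y$ remains non-negative with unit trace. A simple eigenvalue $Y_i$, whose eigenvector has electron content $w_i$, obeys

$$
\dot Y_i=-2Dw_i\,(Y_i-Y_{ee}).\tag{15}
$$

Hence $\dot Y_1\ge-2Dw_1$ and $Y_1\ge1-\Lambda$. For $\Lambda<1/2$ this eigenvalue stays simple. Finally, $Y_{ee}=w_1Y_1+w_2Y_2+w_3Y_3$, and the last two terms sum to a number between $0$ and $1-Y_1$. ∎

We now consider the linear response to a tau excess around a common value $\xi\ne0$,

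$$
r(T,\delta)=\frac{\partial\xi_{\nu_e}(T)}{\partial\eta}\bigg|_{\eta=0}.
$$

**Theorem 2.** *Let $w$ and $x$ be given by Eqs. (7) and (9) with $\beta=0$. Let $D/H\propto T^3$. In the adiabatic limit,*

$$
r\le w+C\int_x^\infty|R(x')|^2\,a(x')^{-1/4}\,dx',\qquad C=2^{-7/4}\,\frac DH\bigg|_{T_\tau}.\tag{16}
$$

*Suppose in addition that $w\le1/3$ at all temperatures down to $T$, that $M_{\mu\mu}>M_{ee}$, and that*

$$
|M_{e\mu}|^2+|M_{e\tau}|^2\le\tfrac13(M_{\mu\mu}-M_{ee})^2 .\tag{17}
$$

*Then, whatever the size of $D$,*

$$
r\ge w .\tag{18}
$$

*Proof.* Linearizing Eq. (4) around the constant solution $X=\xi$ gives

$$
i\dot Y=2\xi\omega\,[M-2kP_\tau,Y]-iD[P_e,[P_e,Y]],\qquad r=Y_{ee}.
$$

The eigenvalues $E$ of $M-2kP_\tau$ solve $1=2k\sum_it_i/(m_i-E)$. There is one in each of $(-\infty,0)$, $(0,\alpha)$ and $(\alpha,1)$, so they never cross. Label the levels $1,2,3$ in increasing order, with electron contents $w_1=w$, $w_2$ and $w_3$.

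Work in this eigenbasis and remove the dynamical phases. The terms coupling diagonal to off-diagonal elements of $Y$ then oscillate at frequencies of order $1/\epsilon$. One integration by parts shows that they source the off-diagonal elements only at order $\epsilon$. By Gronwall's inequality those elements remain $O(\epsilon)$. This is the usual secular limit [13].

The diagonal elements therefore obey Eq. (15), with $Y_{ee}=\sum_iw_iY_i$ and initial values $(1,0,0)$. They stay non-negative and sum to one. As in the Lemma, $r\le w+\int2Dw\,dt$. To evaluate the integral, use

$$
dt=-\frac{dT}{HT},\qquad T=T_\tau\Big(\frac a2\Big)^{1/4},\qquad w\,da=|R|^2dx .
$$

Extending the range to $x=\infty$ gives Eq. (16).

For the lower bound, let $\phi$ be the eigenvector of level 3. Its eigenvalue satisfies $E_3\ge M_{\mu\mu}$ by the variational principle. The electron row of the eigenvalue equation reads

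$$
(E_3-M_{ee})\phi_e=M_{e\mu}\phi_\mu+M_{e\tau}\phi_\tau .
$$

The Cauchy–Schwarz inequality and Eq. (17) give $w_3\le1/3$. Since also $w_1\le1/3$, we have $w_2\ge\max(w_1,w_3)$.

By Eq. (15), the differences $d_1=Y_1-Y_2$ and $d_2=Y_2-Y_3$ obey

$$
\begin{aligned}
\dot d_1&=2D\big[-w_1(2w_2+w_3)\,d_1+w_3(w_2-w_1)\,d_2\big],\\
\dot d_2&=2D\big[\,w_1(w_2-w_3)\,d_1-w_3(2w_2+w_1)\,d_2\big].
\end{aligned}
$$

The cross coefficients are non-negative, and initially $(d_1,d_2)=(1,0)$. Both differences therefore stay non-negative. Using $\sum_iY_i=\sum_iw_i=1$,

$$
r-w_1=(w_2-w_1)\,d_2+(1-3w_1)\,Y_3\ge0 .\qquad∎
$$

## 4. Size of the effect at the BBN epoch

We use $s_{12}^2=0.31$, $s_{13}^2=0.022$, $s_{23}^2=0.5$, $\alpha=0.03$ and $\Delta m^2_{31}=2.5\times10^{-3}$ eV$^2$. With $H=5.44\,T^2/M_{\rm Pl}$, this gives

$$
T_\tau=2.262\ \mathrm{MeV},\qquad D/H=0.40\,(T/\mathrm{MeV})^3,\qquad C=1.37 .
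$$

The remaining inputs are

$$
\delta=0:\quad t_i=(0.0940,\,0.4170,\,0.4890),\qquad R=\frac{0.09305\,(0.0812-x)}{x^2+0.5285x+0.00282},
$$

$$
\delta=180^\circ:\quad t_i=(0.2312,\,0.2798,\,0.4890),\qquad R=\frac{0.01185+0.11246x}{x^2+0.5326x+0.00694}.
$$

The zero lies at $x_0=0.0812$. By Eq. (9) it is reached at $T=1.25$ MeV for $\beta=0$ and at $1.37$ MeV for $\beta=1$. Table 1 lists values of $w$. Each entry can be checked by inserting the quoted $x$ into Eqs. (6), (7) and (9).

**Table 1.** The transferred fraction $w=(\xi_{\nu_e}-\xi)/\eta$ of Theorem 1, with $x$ in parentheses.

| $T$ (MeV) | $\beta=0$, $\delta=0$ | $\beta=0$, $\delta=180^\circ$ | $\beta=1$, $\delta=0$ | $\beta=1$, $\delta=180^\circ$ |
|---|---|---|---|---|
| 2.0 | 0.003 (0.889) | 0.007 (0.896) | 0.005 (0.469) | 0.014 (0.477) |
| 1.5 | 0.004 (0.210) | 0.031 (0.218) | 0.002 (0.129) | 0.048 (0.137) |
| 1.25 | 0.000 (0.0811) | 0.072 (0.0897) | 0.004 (0.0513) | 0.106 (0.0600) |
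| 1.1 | 0.013 (0.0389) | 0.133 (0.0475) | 0.047 (0.0251) | 0.186 (0.0329) |
| 1.0 | 0.069 (0.0211) | 0.205 (0.0293) | 0.138 (0.0144) | 0.267 (0.0210) |
| 0.8 | 0.405 (0.00482) | 0.425 (0.00948) | 0.440 (0.00408) | 0.465 (0.00751) |

For both values of $\beta$, the difference between the two phases reaches $0.14\,\eta$ at 1.0–1.1 MeV. For the benchmark $(0,0,0.5)$, Theorem 1 gives

$$
\xi_{\nu_e}(180^\circ)-\xi_{\nu_e}(0)\simeq0.07\qquad\text{at }T=1.1\ \mathrm{MeV}.\tag{19}
$$

This is about ten times the shift found in Ref. [2]. The benchmark is too large for present BBN data and serves only for comparison. At fixed $\beta$ the effect is proportional to $\eta$.

We now include collisions through Theorem 2. For $\delta=180^\circ$, the function $R$ decreases with $x$, so $|R|^2\le0.42$ for $T\ge1$ MeV. Since $w+q\le1$, we have $w\le|R|^2/(1+|R|^2)<1/3$. Condition (17) holds as well: its left-hand side is $0.0213$, and $M_{\mu\mu}-M_{ee}>0.46$. Hence $r\ge w$ for $T\ge1$ MeV.

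For $\delta=0$ we split the integral in Eq. (16) at $x_0$. For $x\ge x_0$ we have $|R|\le0.09305/(x+B)$ and $a\ge x$. This part is at most

$$
0.09305^2\left[\frac{\pi}{2\sqrt2}B^{-5/4}-\frac{4x_0^{3/4}}{3(x_0+B)^2}\right]<0.0167 .
$$

The first term in the bracket is $\int_0^\infty x^{-1/4}(x+B)^{-2}dx$, and the second is a lower bound on the same integral over $(0,x_0)$.

At 1 MeV the lower limit is $x_1=0.0211$. Since $Q$ and $a$ increase with $x$, the part between $x_1$ and $x_0$ is at most

$$
\frac{0.09305^2\,(x_0-x_1)^3}{3\,Q(x_1)^2\,a(x_1)^{1/4}}<0.0058 .
$$

The collisional term in Eq. (16) is therefore below $0.023$ at 1.25 MeV and below $0.031$ at 1 MeV. Combining these bounds with Table 1,

$$
\begin{aligned}
T=1.25\ \mathrm{MeV}:&\qquad r(0)\le0.023,\qquad r(180^\circ)\ge0.072,\\
T=1\ \mathrm{MeV}:&\qquad r(0)\le0.101,\qquad r(180^\circ)\ge0.205 .
\end{aligned}\tag{20}
$$

With collisions, the phase thus changes the response by at least a factor of three at 1.25 MeV and at least a factor of two at 1 MeV. The value of $D$ enters only through the small collisional term for $\delta=0$.

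This does not conflict with Refs. [3, 4], which omit the loop. Without it, the stationary states near 1 MeV are the mass eigenstates, whose electron content does not depend on $\delta$.

The results have three limitations.

1. **Large $\beta$ with collisions.** The Lemma holds in this case, but we have not proved that $w_1$ keeps the value given by Theorem 1. Collisions perturb Eq. (11) at relative order $\beta\Lambda$, and Table 1 suggests $\Lambda\approx0.1$ at most for the benchmark at 1.1 MeV. We therefore expect Eq. (19) to survive approximately, but this is an estimate.
2. **The helium abundance.** The interference term disappears as $T\to0$, where $w\to|U_{e1}|^2$. The relation $\Delta Y_p\simeq-0.2\,\Delta\xi_{\nu_e}$ used in Ref. [2] assumes a constant shift, and applying it to the peak value would overestimate the effect. One must fold $\xi_{\nu_e}(T)$ with the weak rates, which we have not done.
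3. **Homogeneity.** The spatial instabilities found for other initial conditions in Ref. [7] lie outside Eq. (4).

## 5. Conclusions

The tau loop distinguishes $\nu_\tau$ from $\nu_\mu$ until neutrons freeze out. As a result, the Dirac phase has an order-one effect on the asymmetry that a primordial tau excess transfers to $\nu_e$ near 1 MeV.

For initial values $\xi_{\nu_e}=\xi_{\nu_\mu}$, we have solved the non-linear collisionless evolution in the adiabatic limit. The transfer has an exact zero near 1.3 MeV for $\delta=0$ and for no other phase. Its variation with $\delta$ reaches $0.14$ times the initial flavour difference. For small flavour differences we have proved, including collisions, that the variation at 1 MeV exceeds $0.10$ times that difference.

The value $\delta=0$, used by default in recent calculations, is the case of maximal destructive interference. BBN bounds on a tau asymmetry in normal ordering should therefore be computed with both the tau loop and the phase included.

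## References

[1] A. D. Dolgov, S. H. Hansen, S. Pastor, S. T. Petcov, G. G. Raffelt, D. V. Semikoz, Nucl. Phys. B 632 (2002) 363; Y. Y. Y. Wong, Phys. Rev. D 66 (2002) 025015; K. N. Abazajian, J. F. Beacom, N. F. Bell, Phys. Rev. D 66 (2002) 013008.

[2] J. Gava, C. Volpe, Nucl. Phys. B 837 (2010) 50; Erratum, Nucl. Phys. B 957 (2020) 115035. Numbers are quoted from arXiv:1002.0981.

[3] J. Froustey, C. Pitrou, JCAP 03 (2022) 065, arXiv:2110.11889.

[4] V. Domcke, M. Escudero, M. Fernández Navarro, S. Sandner, JHEP 06 (2025) 137, arXiv:2502.14960.

[5] V. Q. Tran, *A muon matter potential tightens nucleosynthesis bounds on lepton flavor asymmetries*, arXiv:2611.37933.

[6] J. Froustey, C. Pitrou, *Charged-lepton asymmetries reshape neutrino flavor evolution in the early Universe*, arXiv:2612.02366.

[7] M. Ovchynnikov, *How virtual tau leptons hide large primordial lepton flavor asymmetries*, arXiv:2612.45430.

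[8] A. Mirizzi, S. Pozzorini, G. G. Raffelt, P. D. Serpico, JHEP 10 (2009) 020, arXiv:0907.3674; see also F. J. Botella, C. S. Lim, W. J. Marciano, Phys. Rev. D 35 (1987) 896.

[9] E. K. Akhmedov, C. Lunardini, A. Yu. Smirnov, Nucl. Phys. B 643 (2002) 339; A. B. Balantekin, J. Gava, C. Volpe, Phys. Lett. B 662 (2008) 396; J. P. Kneller, G. C. McLaughlin, Phys. Rev. D 80 (2009) 053002.

[10] A. Cervera et al., Nucl. Phys. B 579 (2000) 17.

[11] G. Sigl, G. Raffelt, Nucl. Phys. B 406 (1993) 423.

[12] C. Fermanian Kammerer, A. Joye, Nonlinearity 33 (2020) 4715.

[13] E. B. Davies, Commun. Math. Phys. 39 (1974) 91.
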